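\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathbb W}
\newcommand{\BB}{\mathbb B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\cP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\newcommand{\BES}{\operatorname{BES}}

\begin{document}
\title{The law of $2K-B$ and its infinite memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $B$ be a Brownian motion and $K$ its concave majorant. Ouaki and Pitman conjectured that $2K-B$ is a $\BES(5)$ process, and Chu and Zhang showed that it is not Markovian. We prove that for every $c\ne0$ the law of $cK-B$, near time $0$ or near time $\infty$, is singular with respect to the law of every Markov process. We then determine the law of $2K-B$. On each compact subinterval of $(0,\infty)$ it is equivalent to that of $\BES(5)$, with an explicit density given by a finite sum over concave chains of local minima. We also find the drift of $2K-B$ in its own filtration and the conditional law of $B$ given $2K-B$, and we show that the memory of $2K-B$ is infinite-dimensional.
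\end{abstract}

\section{Introduction}

Let $B$ be a standard Brownian motion and $M$ its running maximum. Pitman's theorem \cite{Pit75} says that $2M-B$ is $\BES(3)$, the Bessel process of dimension $3$. This reflection can be undone, because $M$ is the future infimum of $2M-B$. The coefficient matters: $cM-B$ is Markovian only for $c\in\{0,1,2\}$, see Matsumoto and Ogura \cite{MO}.

Now replace $M$ by the concave majorant $K$ of $B$ on $[0,\infty)$, whose law was found by Groeneboom \cite{Gro} (see also Pitman \cite{Pit83}). Write
\[
X_c=cK-B,\qquad X=X_2 .
\]
Ouaki and Pitman \cite{OP} showed that $X$ has the one-point distributions of $\BES(5)$, among other shared properties, and conjectured that the two processes have the same law. Chu and Zhang \cite{CZ} refuted this by proving that $X$ is not Markovian. They also computed the multi-point densities of a degenerate limit of $X$, and decomposed $X$ as a semimartingale in an enlarged filtration. These results do not say how far $X$ is from being Markovian, whether another coefficient does better, or what the law of $X$ is. We answer these three questions.

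Say that a continuous process on an interval $I\subset(0,\infty)$ has \emph{finite memory} if there is $\lambda\ge1$ such that, whenever $[r,\lambda r]\subset I$, its paths before $r$ and after $\lambda r$ are conditionally independent given its path on $[r,\lambda r]$. The case $\lambda=1$ is the Markov property, with no assumption of time-homogeneity.

\begin{theorem}\label{t:main}
Let $c\in\R\setminus\{0\}$.
\begin{enumerate}
\item For all $0<s<r\le r'<t$, the paths of $X_c$ on $[s,r]$ and on $[r',t]$ are not conditionally independent given its path on $[r,r']$.
\item Let $I=(0,T]$ or $I=[T,\infty)$, where $T>0$. The law of $X_c$ on $I$ is singular with respect to the law of every continuous process on $I$ with finite memory. In particular it is singular with respect to the law of every continuous Markov process.
\end{enumerate}
\end{theorem}

Since $X_0=-B$, the range of $c$ is optimal. The next theorem shows that, for $c=2$, the choice of intervals in part 2 is optimal too.

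The function $K$ is piecewise linear, and we write $\cV$ for its set of vertices. Fix $0<s<t$ and a continuous path $x$ on $[s,t]$, and put $\xi=x(s)$, $\eta=x(t)$. Let $C=\{v_1<\dots<v_n\}\subset(s,t)$ be a nonempty set of local minima of $x$. Let $k_{C,a,a'}$ be the continuous function on $[s,t]$ that interpolates $x$ linearly between the points of $C$, and has slope $a$ before $v_1$ and slope $a'$ after $v_n$. Define
\begin{align*}
A(C)&=\{(a,a'):\ a<x(v_1)/v_1,\ a'>0,\ k_{C,a,a'}\text{ is concave},\ k_{C,a,a'}\le x\},\\
A(\emptyset)&=\{(a,b)\in(0,\infty)^2:\ aw+b\le x(w)\text{ for all }w\in[s,t]\}.
\end{align*}
With $|A(C)|$ denoting area, set
\[
\omega(C)=|A(C)|\Big(\frac{\xi v_1}{s}-x(v_1)\Big)\big(\eta-x(v_n)\big),\qquad
\omega(\emptyset)=\iint_{A(\emptyset)}\frac{\xi\eta-b\xi-as\eta}{s}\,da\,db ,
\]
and let $\Lambda_{s,t}(x)=4\sum_C\omega(C)$, where the sum includes $C=\emptyset$.

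\begin{theorem}\label{t:law}
The law of $X$ on $[s,t]$ has density $\Lambda_{s,t}$ with respect to the law of $B$ on $[s,t]$. Almost surely the sum has finitely many nonzero terms. The laws of $X$ and of $\BES(5)$ on $[s,t]$ are equivalent, and the density of the first with respect to the second is
\[
\frac{3s^2}{2\xi^2\eta^2}\exp\Big(\int_s^t\frac{dw}{x(w)^2}\Big)\Lambda_{s,t}(x).
\]
Given $X$ on $[s,t]$, the set $\cV\cap(s,t)$ equals $C$ with probability $4\omega(C)/\Lambda_{s,t}$. Given also that it equals $C\neq\emptyset$, the pair $(K'(s),K'(t))$ is uniform on $A(C)$.
\end{theorem}

\begin{cor}\label{c:drift}
In its own filtration, $X(t)=\beta(t)+\int_0^t\mu(w)\,dw$, where $\beta$ is a Brownian motion. For each $t>0$, almost surely, as $s\downarrow0$ along the rationals,
\[
\mu(t)=\lim\ \frac{4}{\Lambda_{s,t}(X)}\sum_{C\ne\emptyset}\frac{\omega(C)}{X(t)-X(\max C)} .
\]
\end{cor}

We next invert the reflection. Call a local minimum $u$ of $X$ a \emph{pivot} if
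\begin{equation}\label{e:pivot}
X(w)\ge X(u)\min(1,w/u)\quad\text{for all }w>0 .
\end{equation}
Two pivots \emph{conflict} if, somewhere between them, the graph of $X$ passes strictly below the chord joining them. A \emph{block} is a connected component of the graph of conflicts.

\begin{theorem}\label{t:inv}
Almost surely the pivots form a locally finite subset of $(0,\infty)$ containing $\cV$, and every block is finite. Given $X$, the intersections of $\cV$ with the blocks are independent. Each is uniform among the conflict-free subsets of its block, the empty set included.
\end{theorem}

Since $K$ interpolates $X$ linearly on $\cV$ and $B=2K-X$, this gives the conditional law of $B$ given $X$. There are infinitely many blocks, so that law has no atoms. Thus, unlike $2M-B$, the process $2K-B$ does not determine $B$.

Finally, $X$ is a function of a four-dimensional Markov process \cite[Section 1]{OP}, but that process uses information that $X$ does not reveal. One may ask whether finitely many statistics of the past of $X$ suffice to predict its future. Let
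\[
F_t(j)=\PP\big[\inf_{w\ge t}X(w)\le j\ \big|\ \cF^X_t\big],
\]
and let $\cP_t$ be the set of local minima $u<t$ that satisfy the inequality in \eqref{e:pivot} for $0<w\le t$.

\begin{theorem}\label{t:dim}
Fix $t>0$. Almost surely, the points of $(0,X(t))$ at which $F_t$ is not smooth are exactly the values $X(u)$, $u\in\cP_t$, and these form an infinite sequence decreasing to $0$. Moreover $\PP[F_t\in\mathcal A]=0$ for every Borel set $\mathcal A$ of functions with finite Hausdorff dimension in the uniform metric.
\end{theorem}

Hence $F_t$ is not a locally H\"older function of any $\R^d$-valued random variable. Some regularity is needed in such a statement, since a whole path can be coded measurably by one real number. For comparison, $\BES(5)$ at position $x$ has $F_t(j)=(j/x)^3$ on $(0,x)$.

Section \ref{s:pre} collects preliminaries. In Section \ref{s:law} we prove Theorem \ref{t:law} by matching the Poisson description of $K$ with a formula for sums over Brownian local minima. Sections \ref{s:main}, \ref{s:inv} and \ref{s:dim} prove Theorems \ref{t:main}, \ref{t:inv} and \ref{t:dim}. Only Theorem \ref{t:main} is proved for general $c$.

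\subsection*{Setup and notation}
Put $p_h(y)=(2\pi h)^{-1/2}e^{-y^2/2h}$ and $f_y(h)=y\,p_h(y)/h$. We write $x_{[s,t]}$ for the restriction of a path, and $\W_{s,t}$ for the law of $B_{[s,t]}$. The filtration of $X$ is $(\cF^X_t)$, and that of $(B,K)$ is $(\cH_t)$.

A local minimum is always a time, interior to the domain. It is \emph{abrupt} if $(x(w)-x(v))/|w-v|\to\infty$ as $w\to v$. Local minima are enumerated measurably as minimizers on rational intervals.

The linear pieces of $K$ are its \emph{faces}, and $K'$ is its right derivative. The face containing $t$ has endpoints $G(t)\le t<D(t)$. The vertex $\theta(a)$ separates the slopes above $a$ from those below $a$. The law of $(B,K)$ is invariant under Brownian scaling and under the time inversion $x\mapsto\hat x$, $\hat x(w)=wx(1/w)$. Time inversion preserves the order between functions and exchanges the slope and the intercept of a line.

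\section{Preliminaries on faces and Bessel bridges}\label{s:pre}

We use the following description of $(B,K)$.

\begin{theorem}[\cite{Gro}; see \cite{OP}, Theorems 2.1 and 2.2]\label{t:gro}
The pairs (slope, length) of the faces form a Poisson process on $(0,\infty)^2$ with intensity $p_\tau(a\tau)\,da\,d\tau$, and $K$ is their concatenation in decreasing order of slope. Given $K$, the paths of $K-B=X-K$ on the faces are independent Brownian excursions.
\end{theorem}

So the slopes form a Poisson process of intensity $da/a$. Given the slopes, the variables $a\sqrt\tau$ are independent absolute values of standard normals. By Williams' decomposition at the maximum \cite{Wil}, the pair $(\theta(a),K(\theta(a))-a\theta(a))$ has density
\begin{equation}\label{e:q}
q_a(g,b)=2a\,f_b(g)\,e^{-ab-a^2g/2},\qquad g,b>0 .
\end{equation}

Take two space-time points $P=(u,\xi)$ and $P'=(u+h,\eta)$. Let $\BB_{P,P'}$ be the law of the Brownian bridge from $P$ to $P'$, multiplied by $p_h(\eta-\xi)$. Suppose that $P$ and $P'$ lie at heights $y,y'\ge0$ above a line $\ell$. Let $Q^\ell_{P,P'}$ be the law of $\ell$ plus a $\BES(3)$ bridge from $y$ to $y'$, multiplied so as to have total mass
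\[
|Q^\ell_{P,P'}|=p_h(\eta-\xi)\times
\begin{cases}1-e^{-2yy'/h}& y,y'>0,\\ (y+y')/h&\text{exactly one of $y,y'$ is }0,\\ 1/(2h)&y=y'=0.\end{cases}
\]
It is the zero measure if an endpoint lies below $\ell$. We write $Q^m$ when $\ell$ is the constant $m$, and $\otimes$ for concatenation.

\begin{lemma}\label{l:Q}
\begin{enumerate}
\item If $y,y'>0$, then $Q^\ell_{P,P'}$ is the restriction of $\BB_{P,P'}$ to paths above $\ell$.
\item For $u<r<u+h$ we have $Q^\ell_{P,P'}=\int Q^\ell_{P,(r,\zeta)}\otimes Q^\ell_{(r,\zeta),P'}\,d\zeta$.
\item Under $\BB_{P,P'}$, the time $v$ of the minimum, its value $m$, and the path have joint distribution $2\,dv\,dm\,Q^m_{P,(v,m)}\otimes Q^m_{(v,m),P'}$.
\item Let $\ell\le\ell'$ on $[u,u+h]$. Suppose that both lines pass through one endpoint, and that the other endpoint is strictly above $\ell'$. Then $Q^{\ell'}_{P,P'}$ is the restriction of $Q^\ell_{P,P'}$ to paths above $\ell'$. The path leaves the first of these endpoints with infinite slope.
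\end{enumerate}
\end{lemma}

\begin{proof}
Parts 1--3 are classical: the reflection principle, the Markov property, and the decomposition at the minimum \cite{Wil,Den}. For part 4 we may reverse time and subtract an affine function, so assume $P=(0,0)$, $\ell=0$ and $\ell'(w)=\kappa w$. By time inversion the bridge is $w\mapsto wR(1/w-1/h)$, where $R$ is $\BES(3)$ started from $\eta/h$. It stays above $\ell'$ exactly when $R$ stays above $\kappa$. This has probability $1-\kappa h/\eta$, which is the ratio of the two masses, and conditionally on it $R-\kappa$ is again $\BES(3)$. The last assertion holds because $R$ tends to infinity.
\end{proof}

In particular, all Brownian local minima are abrupt, and the minimum values on finitely many disjoint intervals have a joint density.

\begin{lemma}\label{l:int}
Let $\ell(w)=aw+b$ with $a>0$. For $\eta>\ell(t)$, the masses $|Q^\ell_{(t,\eta),(g',\ell(g'))}|$ form a probability density in $g'>t$, and for every $v$,
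\begin{equation}\label{e:right}
a\int_t^\infty(g'-v)\,|Q^\ell_{(t,\eta),(g',\ell(g'))}|\,dg'=\eta-\ell(v).
\end{equation}
If $b>0$ and $\xi>\ell(s)$, then for every $v$,
\begin{equation}\label{e:left}
\int_0^s(v-g)\,q_a(g,b)\,|Q^\ell_{(g,\ell(g)),(s,\xi)}|\,dg=2a\,p_s(\xi)\Big(\frac{\xi v}{s}-\ell(v)\Big).
\end{equation}
\end{lemma}

\begin{proof}
The mass in \eqref{e:right} is $f_y(h)e^{ay-a^2h/2}$, where $y=\eta-\ell(t)$ and $h=g'-t$. This is the inverse Gaussian density with mean $y/a$.

The mass in \eqref{e:left} is $f_y(s-g)e^{-ay-a^2(s-g)/2}$, where now $y=\xi-\ell(s)$. We have $f_b*f_y=f_{b+y}$ and $\int_0^s gf_b(g)f_y(s-g)\,dg=b\,p_s(b+y)$. So the integral equals
\[
2a\,e^{-a(b+y)-a^2s/2}p_s(b+y)\,\frac{(b+y)v-sb}{s}.
\]
It remains to substitute $b+y=\xi-as$.
\end{proof}

The next lemma is a reformulation of Theorem \ref{t:gro}.

\begin{lemma}\label{l:bes}
Given the slopes, the increment processes of $X$ along the faces are independent. Along a face of slope $a$, the increment process is $\BES(3)$ started from $0$ and stopped when it returns to the line $w\mapsto aw$. Consequently, given $\cH_t$, the process $X-X(G(t))$ on $[t,D(t)]$ is $\BES(3)$, stopped when $X$ hits the line of the current face.
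\end{lemma}

\begin{proof}
Put $\ell(w)=aw$. By Theorem \ref{t:gro} the increment process has law $2a\int\tau\,Q^\ell_{(0,0),(\tau,a\tau)}\,d\tau$. By Lemma \ref{l:Q}(2) and \eqref{e:right}, its path on $[0,r]$, on the event $\tau>r$, has distribution $\int2\zeta\,Q^\ell_{(0,0),(r,\zeta)}\,d\zeta$. The law of $\BES(3)$ on $[0,r]$ is $\int2\zeta\,Q^0_{(0,0),(r,\zeta)}\,d\zeta$. By Lemma \ref{l:Q}(4), the first measure is the restriction of the second to paths above $\ell$. This holds for every $r$, which proves the claim. The consequence is the Markov property of $\BES(3)$.
\end{proof}

\section{The law of $X$ on a compact interval}\label{s:law}

We start with two lemmas on Brownian local minima. Fix $P=(s,\xi)$, $P'=(t,\eta)$, $n\ge1$ and real numbers $a,a'$. For $z=(v_i,m_i)_{i\le n}$ with $s<v_1<\dots<v_n<t$, let $k_z$ be the continuous piecewise linear function through these points, with initial slope $a$ and final slope $a'$. Let $Q^{k_z}_{P,P'}$ be the concatenation of the $n+1$ measures $Q^{\ell_i}$ joining $P,(v_1,m_1),\dots,(v_n,m_n),P'$, where $\ell_0,\dots,\ell_n$ are the lines of $k_z$.

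\begin{lemma}\label{l:sum}
For every measurable $H\ge0$,
\[
\int\BB_{P,P'}(dx)\sum_{v_1<\dots<v_n}\one\{x\ge k_z\}\,H(x,z)=2^n\int dz\int Q^{k_z}_{P,P'}(dx)\,H(x,z),
\]
where the sum runs over local minima of $x$ and, on the left, $m_i=x(v_i)$.
\end{lemma}

\begin{proof}
Cut $[s,t]$ into $2^N$ equal cells. On both sides, insert the indicator that the $v_i$ lie in the interiors of distinct cells and that each $v_i$ minimizes $x$ on its cell. These indicators increase to $1$ almost everywhere. On the left this is because the $v_i$ are local minima and are not division points. On the right it follows from the infinite slopes in Lemma \ref{l:Q}(4). So it suffices to prove the identity with the indicators inserted.

Fix the $n$ marked cells, and split both measures at all division points, using Lemma \ref{l:Q}(2) on the right. On the left, apply Lemma \ref{l:Q}(3) in each marked cell. This produces $2^n\,dz$. Now fix $z$ and the values of $x$ at the division points, and compare the remaining factors.

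On an unmarked cell, both sides give $\BB$ restricted to $\{x\ge k_z\}$, by Lemma \ref{l:Q}(1). On the part of a marked cell to the right of $v_i$, the left side gives $Q^{m_i}$ restricted to $\{x\ge\ell_i\}$, and the right side gives $Q^{\ell_i}$ restricted to $\{x\ge m_i\}$. By Lemma \ref{l:Q}(4), both equal the measure $Q$ of the higher of these two lines. The part to the left of $v_i$ is treated in the same way.
\end{proof}

Call a local minimum $v$ of $x$ an \emph{$L$-point} if $x(w)\ge x(v)-L|w-v|$ on the whole domain of $x$. These are contact points of the Lipschitz minorant. For two-sided Brownian motion their law was found by Abramson and Evans \cite{AE}; see also Leuridan \cite{Leu}. We need only a bound.

\begin{lemma}\label{l:count}
A Brownian bridge almost surely has finitely many $L$-points for every $L$. The expected number of $L$-points of a standard Brownian excursion is $O((1+L)^2)$.
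\end{lemma}

\begin{proof}
Apply Lemma \ref{l:sum} with $n=1$, $a=L$ and $a'=-L$. For the bridge $x$ from $P$ to $P'$, the expected number of $L$-points is at most
\[
2\int_s^t\E\Big[\Big(L+\frac{|x(v)-\xi|}{v-s}\Big)\Big(L+\frac{|x(v)-\eta|}{t-v}\Big)\Big]dv .
\]
The integrand is $O\big((1+L)^2((v-s)(t-v))^{-1/2}\big)$, so the integral is $O((1+L)^2)$.

By Vervaat's theorem \cite{Ver}, the standard excursion $e$ is the standard bridge shifted cyclically to its minimum. An $L$-point $v$ of $e$ satisfies $e(v)\le L\min(v,1-v)$. It is therefore an $L$-point of the periodic extension of $e$, and so corresponds to an $L$-point of the bridge.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:law}]
Consider the event that $(s,t)$ contains exactly $n$ vertices. The faces meeting $[s,t]$ then lie on lines $\ell_0,\dots,\ell_n$ with slopes $a_0>\dots>a_n$. Let $\tau_0,\dots,\tau_n$ be their lengths, $[g,g']$ their union, and $b$ the intercept of $\ell_0$.

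Apply the multivariate Mecke formula \cite[Chapter 4]{LP} in Theorem \ref{t:gro}. The probability that no other slope lies in $(a_n,a_0)$ is $a_n/a_0$, and the steeper faces contribute \eqref{e:q}. The measure $Q^{\ell_i}$ between the endpoints of the $i$th face has mass $p_{\tau_i}(a_i\tau_i)/(2\tau_i)$. So these variables and $X_{[g,g']}$ have joint distribution
\begin{equation}\label{e:faces}
q_{a_0}(g,b)\,dg\,db\ \frac{a_n}{a_0}\ \bigotimes_{i=0}^n\big(2\tau_i\,Q^{\ell_i}\,da_i\,d\tau_i\big).
\end{equation}

Suppose $n\ge1$, and let $z=(v_i,m_i)_{i\le n}$ be the interior vertices and their heights. Change variables using $db\,d\tau_0=dm_1\,dv_1$, then $\tau_i\,da_i\,d\tau_i=dm_{i+1}\,dv_{i+1}$ for $0<i<n$, and $d\tau_n=dg'$. The factors $\tau_0=v_1-g$ and $\tau_n=g'-v_n$ remain. Split the path at $s$ and $t$, and integrate out $g$ and $g'$ by Lemma \ref{l:int}. We obtain
\[
2^{n+2}\,p_s(\xi)\Big(\frac{\xi v_1}{s}-m_1\Big)(\eta-m_n)\,Q^{k_z}_{P,P'}\ d\xi\,d\eta\,dz\,da_0\,da_n ,
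\]
on the set where $k_z$ is concave, $a_n>0$ and $b=m_1-a_0v_1>0$. Lemma \ref{l:sum} converts $2^n\,dz\,Q^{k_z}_{P,P'}$ into a sum over local minima under $\BB_{P,P'}$. Since $\W_{s,t}=\iint p_s(\xi)\BB_{P,P'}\,d\xi\,d\eta$, the triple $(X_{[s,t]},\,\cV\cap(s,t),\,(a_0,a_n))$ has distribution
\[
4\,\W_{s,t}(dx)\sum_{|C|=n}\delta_C\ \Big(\frac{\xi v_1}{s}-x(v_1)\Big)\big(\eta-x(v_n)\big)\,\one_{A(C)}(a_0,a_n)\,da_0\,da_n .
\]

Suppose $n=0$, and write $\ell(w)=aw+b$. Here $\tau_0=g'-g$. Integrate \eqref{e:faces} first over $g$, by \eqref{e:left} with $v=g'$, and then over $g'$, by \eqref{e:right} with $v=0$. This gives the factor $4p_s(\xi)\big((\xi/s-a)(\eta-b)-ab\big)$. So on the event that $[s,t]$ contains no vertex, $(a,b,X_{[s,t]})$ has distribution
\begin{equation}\label{e:one}
4\,\frac{\xi\eta-b\xi-as\eta}{s}\,\one\{x>\ell\}\,da\,db\,\W_{s,t}(dx),\qquad a,b>0 .
\end{equation}
The weight here is strictly positive when $x>\ell$. (Formula \eqref{e:one} is a pathwise form of the fixed-time density in \cite[Section 1.1]{OP}.)

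Summing over $n$ gives the density $\Lambda_{s,t}$ and the conditional laws. If $A(C)\neq\emptyset$, the slopes of an admissible $k_{C,a,a'}$ lie in $(0,\xi/s)$, so every point of $C$ is a $(\xi/s)$-point. By Lemma \ref{l:count} the sum is finite.

Finally, $\Lambda_{s,t}(x)>0$ exactly when $x>0$ on $[s,t]$. The law of $\BES(5)$ at time $s$ has density $\frac23s^{-2}\xi^4p_s(\xi)$. By Girsanov's theorem, its law on $[s,t]$ therefore has density
\[
\frac{2\xi^2\eta^2}{3s^2}\exp\Big(-\int_s^tx(w)^{-2}dw\Big)\one\{x>0\}
\]
with respect to $\W_{s,t}$. Taking the quotient completes the proof.
\end{proof}

From now on we use that the almost sure properties of $B_{[s,t]}$ pass to $X_{[s,t]}$. In particular, the local minima of $X$ are abrupt and have distinct heights.

\begin{proof}[Proof of Corollary \ref{c:drift}]
Put $\tilde\mu(t)=1/(X(t)-X(G(t)))$, and enlarge $(\cH_t)$ initially by all the slopes. By Lemma \ref{l:bes} and the equation of $\BES(3)$, the process $X-\int\tilde\mu$ evolves as a Brownian motion after the stopping time $\theta(n)$. Letting $n\to\infty$ shows that $X(t)-\int_0^t\tilde\mu$ is a Brownian motion in this filtration. Hence $\E\int_0^t\tilde\mu=\E X(t)<\infty$, and by scaling each $\tilde\mu(t)$ is integrable.

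Project on $(\cF^X_t)$ and use L\'evy's characterization. This gives the decomposition with $\mu(t)=\E[\tilde\mu(t)\mid\cF^X_t]$. By Theorem \ref{t:law}, the ratio in the statement is $\E[\tilde\mu(t)\one\{G(t)>s\}\mid X_{[s,t]}]$. It tends to $\mu(t)$ by the dominated form of the martingale convergence theorem.
\end{proof}

\section{A proof of Theorem \ref{t:main}}\label{s:main}

Throughout this section $Y=X_c=X-\gamma K$, where $\gamma=2-c$. We have $Y\ge(c-1)K$, with equality at the vertices.

Write $\xi,\eta$ for the values of a path $y$ at $s,t$. Apply the Cameron--Martin formula to the shift by $\gamma\ell$ in \eqref{e:one}. On the event that $[s,t]$ contains no vertex, $(a,b,Y_{[s,t]})$ has distribution
\begin{equation}\label{e:onec}
4\,(UV-bU-aV)\,e^{-\Phi}\,\one\{y>(c-1)\ell\}\,da\,db\,\W_{s,t}(dy),
\end{equation}
where $U=(\xi+\gamma\ell(s))/s$, $V=\eta+\gamma\ell(t)$, and
\[
\Phi=\gamma\Big(\frac{b\xi}{s}+a\eta\Big)+\frac{\gamma^2}{2}\Big(a^2t+2ab+\frac{b^2}{s}\Big).
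\]

\begin{proof}[Proof of part 1 for $c\le1$]
Here $\gamma\ge1$, and $Y\le0$ at the vertices. A positive path therefore has no vertex, and it satisfies $y>(c-1)\ell$ automatically. So on positive paths the density of $Y_{[s,t]}$ is the integral of the weight in \eqref{e:onec} over all $a,b>0$. Call this integral $h(\xi,\eta)$. Since $\partial_b\Phi=\gamma U$ and $\partial_a\Phi=\gamma V$, we have $\partial_a\partial_be^{-\Phi}=\gamma^2(UV-1)e^{-\Phi}$. Integration by parts gives
\[
\iint UVe^{-\Phi}=\gamma^{-2}+\iint e^{-\Phi},\qquad \iint aVe^{-\Phi}=\iint bUe^{-\Phi}=\gamma^{-1}\iint e^{-\Phi}.
\]
Consequently
\begin{equation}\label{e:h}
h(\xi,\eta)=\frac4{\gamma^2}-\frac{4c}{\gamma}\iint_{(0,\infty)^2}e^{-\Phi}\,da\,db .
\end{equation}

Suppose the conditional independence holds. It survives conditioning on the positivity of each of the three pieces of the path. Under $\W_{s,t}$ restricted to positive paths, $\xi$ and $\eta$ are conditionally independent given $y_{[r,r']}$, with strictly positive densities on $(0,\infty)$. So the continuous function $h$ must factorize:
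\[
h(\xi,\eta)h(\xi',\eta')=h(\xi,\eta')h(\xi',\eta).
\]
The integral in \eqref{e:h} tends to $0$ when either argument tends to infinity. Letting $\xi',\eta'\to\infty$ gives $h\equiv4/\gamma^2$, which forces $c=0$.
\end{proof}

For $c>1$ we build on an idea of Chu and Zhang \cite[Section 3]{CZ}: a small value in the past forces the majorant to be almost flat.

\begin{proof}[Proof of part 1 for $c>1$]
Let $\ell$ be the line of the face containing $r$, let $a$ be its slope, and put $m=X(G(r))$. Let $\cE_\epsilon=\{Y(s)<\epsilon\}$. On this event $K(s)<\epsilon/(c-1)$. By concavity, $a$, $m$ and $\max_{[r,t]}\ell$ are then $O(\epsilon)$, with a deterministic constant. Fix $\epsilon_0$ so small that on $\cE_{\epsilon_0}$ we have $(c-1)\ell<1$ and $|\gamma|\ell+m<1/2$ throughout $[r,t]$.

Let $S$ be the set of paths on $[r,t]$ that stay above $1$. On $\cE_{\epsilon_0}\cap\{Y_{[r,t]}\in S\}$ there is no vertex in $[r,t]$. By Lemma \ref{l:bes}, given $\cH_r$, the path $X_{[r,t]}$ on the event $D(r)>t$ has density
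\[
\frac{x(t)-m}{X(r)-m}\one\{x>\ell\}
\]
with respect to Brownian motion started from $X(r)$. Subtract $\gamma\ell$ and use the Cameron--Martin formula. For $\epsilon\le\epsilon_0$ and $\zeta>1$, the measure $\PP[\cE_\epsilon,\,Y_{[r,t]}\in dy\mid Y(r)=\zeta]$ has on $S$ the density $H_\epsilon(\zeta,y(t))$ with respect to Brownian motion started from $\zeta$, where
\[
H_\epsilon(\zeta,\eta)=\E\big[\one_{\cE_\epsilon}\,\Theta\,(\eta+\gamma\ell(t)-m)\,e^{-\gamma a\eta}\ \big|\ Y(r)=\zeta\big],\qquad
\Theta=\frac{e^{\gamma a\zeta-\gamma^2a^2(t-r)/2}}{\zeta+\gamma\ell(r)-m}.
\]
On $\cE_{\epsilon_0}$ the factor $\Theta$ is positive and bounded. By \eqref{e:onec} on $[s,r]$, the law of $(Y(s),Y(r))$ dominates a strictly positive density on $(0,\infty)^2$. So for almost every $\zeta>1$ we have $H_\epsilon(\zeta,\cdot)>0$ on $(1,\infty)$ for all $\epsilon$.

Suppose the conditional independence holds. Then $\PP[\cE_\epsilon\mid Y_{[r,t]}]$ is a function of $Y_{[r,r']}$, and hence on $S$ so is the ratio $H_\epsilon/H_{\epsilon_0}$. Under Brownian motion restricted to $S$, the endpoint has a strictly positive conditional density on $(1,\infty)$ given the path on $[r,r']$. It follows that, for almost every $\zeta>1$ and all rational $\epsilon<\epsilon_0$, the ratio $H_\epsilon(\zeta,\eta)/H_{\epsilon_0}(\zeta,\eta)$ does not depend on $\eta>1$.

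Fix such a $\zeta$. The $O(\epsilon)$ bounds show that $H_\epsilon(\zeta,\eta)/H_\epsilon(\zeta,2)\to\eta/2$ as $\epsilon\to0$. Therefore $H_{\epsilon_0}(\zeta,\eta)/\eta$ is a positive constant on $(1,\infty)$. But $a>0$ and $m>0$ almost surely. So this quotient tends to $0$ as $\eta\to\infty$ if $\gamma>0$, tends to $\infty$ if $\gamma<0$, and is strictly increasing if $\gamma=0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of part 2]
Time inversion preserves the law of $Y$ and the finite memory property, so we take $I=[T,\infty)$. Let $\mathbf P$ be the law of $Y$ on $I$.

The tail $\sigma$-field is trivial under $\mathbf P$. Indeed, after time $D(n)$ the function $K$ agrees with the concave majorant of $B_{[n,\infty)}$. So a tail event of $Y$ is, up to a null set, a tail event of $B$.

Let $\mathbf Q$ have finite memory with parameter $\lambda$, and suppose that it is not singular with respect to $\mathbf P$. Choose a probability measure $\nu$ that is absolutely continuous with respect to both. By reverse martingale convergence and tail triviality, the total variation distance between the laws of $y_{[n,\infty)}$ under $\nu$ and under $\mathbf P$ tends to $0$. By martingale convergence, the measures
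\[
\nu_n=\E_{\mathbf Q}\big[d\nu/d\mathbf Q\mid y_{[T,n]}\big]\cdot\mathbf Q
\]
tend to $\nu$ in total variation. Let $\tilde\nu_n$ be the law under $\nu_n$ of $(n^{-1/2}y(nw))_{1\le w\le3\lambda}$. By scaling, $\tilde\nu_n$ tends in total variation to the law $\tilde{\mathbf P}$ of $Y_{[1,3\lambda]}$.

The density of $\nu_n$ depends only on the path before time $n$. So under $\tilde\nu_n$ the paths on $[1,2]$ and $[2\lambda,3\lambda]$ are conditionally independent given the path on $[2,2\lambda]$. We check that this passes to the limit.

Let $\varphi$ be a function of $y_{[2\lambda,3\lambda]}$ with $|\varphi|\le1$. Let $\varphi_\infty$ and $\varphi_n$ be its conditional expectations given $y_{[1,2\lambda]}$, under $\tilde{\mathbf P}$ and $\tilde\nu_n$ respectively. We may choose $\varphi_n$ to be a function of $y_{[2,2\lambda]}$ bounded by $1$. With $\sigma=\operatorname{sign}(\varphi_\infty-\varphi_n)$,
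\[
\int|\varphi_\infty-\varphi_n|\,d\tilde{\mathbf P}=\int\sigma\,(\varphi-\varphi_n)\,d(\tilde{\mathbf P}-\tilde\nu_n)\longrightarrow0 .
\]
So $\varphi_\infty$ is almost surely a function of $y_{[2,2\lambda]}$. This contradicts part 1.
\end{proof}

\section{Recovering $K$ from $X$}\label{s:inv}

Every vertex is a local minimum of $X$. Since $K\le X$ and $K$ is positive and concave, the vertices are pivots and no two of them conflict. A pivot in $(s,t)$ is an $L$-point of $X_{[s,t]}$ with $L=X(s)/s$. So the pivots are locally finite, by Lemma \ref{l:count}. Time inversion preserves \eqref{e:pivot} and abruptness, so it maps the pivots of $X$ to those of $\hat X$.

The main task is to show that the blocks are finite. Define
\[
\rho(T)=\inf\Big\{\frac{X(w)-X(u)}{w-u}:\ u\text{ a pivot},\ u<w\le T\Big\},
\]
and let $\hat\rho$ be the same function for $\hat X$.

\begin{lemma}\label{l:rho}
Almost surely $\rho(T)>0$ for every $T$.
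\end{lemma}

\begin{proof}
For a pivot $u$, let $\rho_u$ be the infimum of the same quotient over $u<w\le D(u)$. For $D(u)<w\le T$ we have $X(w)-X(D(u))\ge K'(T)(w-D(u))$. It is therefore enough to bound $\rho_u$ from below over the pivots $u<T$. If $u$ is a vertex, then $\rho_u\ge K'(T)$.

Consider a face starting at $g$, with slope $a$ and length $\tau$. Write $X(g+\tau y)=K(g)+a\tau y+\sqrt\tau\,e(y)$, where $e$ is a standard excursion. Put
\[
Z=a\sqrt\tau,\qquad\Gamma=\frac{K(g)}{ag},\qquad \kappa(y)=\inf_{y<y'\le1}\frac{e(y')-e(y)}{y'-y}.
\]
Let $u=g+\tau y$ be a pivot inside the face. Then
\[
0\le\rho_u=a\,(Z+\kappa(y))/Z .
\]
Also $y$ is a local minimum of $e$, because $u$ is abrupt. It is a $Z\Gamma$-point of $e$, by \eqref{e:pivot} and the inequality $X(u)/u\le K(g)/g$. The variable $Z$ has a density and is independent of $e$, so almost surely $\rho_u>0$ for all pivots.

Call the face \emph{bad} if it contains an interior pivot with $\rho_u<1$. Under the Palm distribution of a face with slope $a$, the variables $Z$, $\Gamma$ and $e$ are independent, and $\Gamma$ is distributed as $K(\theta(1))/\theta(1)$. From \eqref{e:q},
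\[
\E(\Gamma-1)^{1/2}\le\iint2(b/g)^{1/2}f_b(g)e^{-g/2}\,db\,dg=\mathrm{const}\int_0^\infty g^{-3/4}e^{-g/2}\,dg<\infty .
\]
Let $a>1$. If the face is bad and $Z,\Gamma\le a^{1/10}$, then $0\le Z+\kappa(y)<a^{-9/10}$ for some $a^{1/5}$-point $y$ of $e$. The density of $Z$ is bounded. So by Lemma \ref{l:count}, the probability that the face is bad is at most
\[
\PP[Z>a^{1/10}]+\PP[\Gamma>a^{1/10}]+O(a^{2/5}a^{-9/10})=O(a^{-1/20}).
\]
This is integrable against $da/a$ on $(1,\infty)$, so only finitely many faces of slope greater than $1$ are bad. Hence $\rho_u\ge1$ for all but finitely many pivots $u<T$, and the lemma follows.
\end{proof}

Call a face $[g,g']$ a \emph{cut} if it has no pivot in its interior and
\begin{equation}\label{e:cut}
X(g')/g'\le\rho(g),\qquad X(g)\le\hat\rho(1/g').
\end{equation}

\begin{lemma}\label{l:cut}
No two pivots on opposite sides of a cut conflict. Almost surely there are cuts at arbitrarily small and at arbitrarily large times.
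\end{lemma}

\begin{proof}
Let $u\le g$ and $v\ge g'$ be pivots, and let $\ell$ be the line through $(u,X(u))$ and $(v,X(v))$. By \eqref{e:pivot}, its slope is at most $X(v)/v\le X(g')/g'\le\rho(g)$. So $\ell\le X$ on $[u,g]$. By time inversion, $\ell\le X$ on $[g',v]$. In particular $\ell\le K$ at $g$ and at $g'$, so $\ell\le K\le X$ on $[g,g']$. This proves the first claim.

Brownian scaling acts ergodically, so for the second claim it suffices to show that a cut exists with positive probability. For a vertex $g$ we have $X\ge X(g)$ after time $g$, so $\rho(g)$ is determined by $X_{[0,g]}$. Likewise, for a vertex $g'$, the value $\hat\rho(1/g')$ is determined by $X_{[g',\infty)}$.

Let $X'$ be an independent copy of $X$. Take $g=\theta(n)$ for $X$ and $g'=\theta(1)$ for $X'$, and note that $X'(g')/g'>1$. As $n\to\infty$ we have $(g,X(g))\to(0,0)$, and $\rho(g)\to\infty$ in probability by scaling and Lemma \ref{l:rho}. So for large $n$ the following event has positive probability: $g<g'$, the segment from $(g,X(g))$ to $(g',X'(g'))$ has slope in $(1,n)$, and \eqref{e:cut} holds, with the quantities at $g'$ computed from $X'$.

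On this event, join $X_{[0,g]}$ to $X'_{[g',\infty)}$ by that segment plus an independent excursion. The spliced path, with its faces, has a distribution absolutely continuous with respect to the law of $(X,K)$. Indeed, its faces of slope above $n$ and below $1$ are taken from the correct independent Poisson processes. Given these, the slope and length of the middle face have a density, by \eqref{e:q}. On the other hand, in Theorem \ref{t:gro} there is exactly one slope in $(1,n)$ with positive probability, and the slope and length of that face then have a strictly positive density.

Thus, with positive probability, $X$ has a face $[g,g']$ satisfying \eqref{e:cut}. This condition does not involve the excursion on the face. With positive conditional probability, $X$ stays strictly above the tent
\[
w\mapsto\min\big(wX(g)/g,\,X(g')\big)
\]
on $(g,g')$. To see this, apply Lemma \ref{l:Q}(2) at the apex and Lemma \ref{l:Q}(4) on each side. In that case no point of $(g,g')$ satisfies \eqref{e:pivot}, and the face is a cut.
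\end{proof}

\begin{proof}[Proof of Theorem \ref{t:inv}]
By Lemma \ref{l:cut}, every block lies between two cuts, and so is finite.

Fix $s<s'<t'<t$. Condition on $X_{[s,t]}$ and on the vertices in $(s,s']\cup[t',t)$, and suppose that each of these two intervals contains at least two vertices. The weight $\omega(C)$ vanishes unless the linear interpolation of $X$ on $C$ is concave and lies below $X$. When it is concave and lies below $X$, the weight depends only on the first two and the last two points of $C$. By Theorem \ref{t:law}, $\cV\cap(s',t')$ is therefore uniform among the sets of local minima for which the interpolation is concave and lies below $X$.

This family of sets does not change when $s$ is decreased or $t$ is increased. By martingale convergence, the same conditional law holds given all of $X$ and $\cV\setminus(s',t')$.

A set $C'$ of local minima in $(s',t')$ belongs to this family if and only if $C'\cup(\cV\setminus(s',t'))$ is a conflict-free set of pivots. For necessity, a positive concave function $k$ on $(0,\infty)$ lies above its chords and satisfies $k(w)\ge k(u)\min(1,w/u)$. For sufficiency, the chords between consecutive points lie below $X$, and each point lies above the chord between its two neighbours.

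There are no conflicts between different blocks. So for a block contained in $(s',t')$, given $X$ and all vertices outside the block, the vertices inside it form a uniform conflict-free subset. As $s'$ and $t'$ are arbitrary, this holds for every block. Independence follows.
\end{proof}

\section{The future infimum of $X$}\label{s:dim}

Chu and Zhang \cite[Section 4.1]{CZ} used the law of the infimum to distinguish their degenerate process from $\BES(5)$. Here we study the infimum given the whole past.

Fix $t>0$ and put $x=X(t)$. The set $\cP_t$ is determined by $\cF^X_t$ and contains $\cV\cap(0,t)$. By Lemma \ref{l:count} it has finitely many points in each interval $(s,t)$ with $s>0$. Its heights thus form an infinite sequence $x>m_1>m_2>\cdots$ tending to $0$. For $u\in\cP_t$ define
\[
\pi_u(da)=\PP[G(t)=u,\ K'(t)\in da\mid\cF^X_t].
\]
Let $\chi(r,\vartheta)$ be the probability that a Brownian motion started from $0$ hits $r>0$ by time $\vartheta$, with $\chi=0$ for $\vartheta\le0$.

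\begin{lemma}\label{l:F}
Almost surely, $F_t=\sum_{u\in\cP_t}\Psi_u$ on $(0,x)$, where
\begin{equation}\label{e:F}
\Psi_u(j)=\int\frac{j-X(u)}{x-X(u)}\ \chi\Big(x-j,\ \frac{j-X(u)}{a}-(t-u)\Big)\,\pi_u(da).
\end{equation}
Moreover, for every $u\in\cP_t$ we have $\liminf_{\alpha\downarrow0}\pi_u((0,\alpha])/\alpha>0$.
\end{lemma}

\begin{proof}
Condition on $\cH_t$, and put $u=G(t)$ and $a=K'(t)$. After time $D(t)$ the process never goes below $X(D(t))$. So the future infimum is at most $j$ exactly when $X$ reaches $j$ no later than it hits the line of the current face. That line reaches level $j$ after a further time $\vartheta=(j-X(u))/a-(t-u)$. By Lemma \ref{l:bes}, the conditional probability is the probability that $\BES(3)$, started from $x-X(u)$, hits $j-X(u)$ by time $\vartheta$. This is the integrand in \eqref{e:F}.

The integrand is at most $j/x<1$. So, given $\cF^X_t$, each $u\in\cP_t$ is a pivot with positive probability. By Theorem \ref{t:inv}, a pivot $u<t$ equals $G(t)$ with positive probability given $X$: choose $\{u\}$ in its block, and the empty set in the finitely many other blocks that meet $(u,t]$. Hence $\pi_u\ne0$.

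Each set $A(C)$ is stable under decreasing $a'$ within $(0,\infty)$. By Theorem \ref{t:law}, for $s<u$ the function $\alpha\mapsto\PP[G(t)=u,\,K'(t)\le\alpha\mid X_{[s,t]}]$ is therefore concave. Letting $s\downarrow0$ shows that $\alpha\mapsto\pi_u((0,\alpha])$ is concave. Since it is nonnegative and not identically zero, the lower bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:dim}]
The function $\chi$ is smooth on $(0,\infty)\times\R$, and
\[
\partial_r^i\partial_\vartheta^k\chi=O\big((1+|\vartheta|)^{-k}\big)
\]
locally uniformly in $r$. The integrand in \eqref{e:F} vanishes for $j\le X(u)$. For $j\ge X(u)+\delta$, its second argument $\vartheta$ satisfies $1/a\le(|\vartheta|+t)/\delta$. So every $j$-derivative of the integrand is bounded, uniformly in $u$ and $a$, when $j$ stays in a compact subset of $(0,x)$ and at distance at least $\delta$ from $X(u)$. The measures $\pi_u$ have total mass $1$ between them. Thus $F_t$ is smooth away from the heights $m_k$, and $F_t-\Psi_u$ is smooth near $X(u)$.

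Put $m=X(u)$ and $h=t-u$. Then $\Psi_u=0$ to the left of $m$. For small $\delta>0$, Lemma \ref{l:F} gives
\[
\Psi_u(m+\delta)\ge\frac{\delta}{x-m}\,\chi(x-m,h)\,\pi_u\big((0,\delta/(2h)]\big)\ge\mathrm{const}\cdot\delta^2,
\]
with a positive constant. So $F_t$ is not $C^2$ at $m$. This proves the first assertion.

Now fix $n>2\dim\mathcal A$. By what we have just shown, almost surely there are an integer $N$ and rational intervals $I_1,\dots,I_n$, of length at most $1/(4N^2)$, with the following properties. We have $m_k\in I_k$. On the concentric interval five times as long as $I_k$, the function $F_t$ is the sum of two terms. The first has third derivative bounded by $N$. The second vanishes for $j\le m_k$ and is at least $(j-m_k)^2/N$ for $j\ge m_k$.

There are countably many choices of $N,I_1,\dots,I_n$, so fix one. Take two outcomes that admit this choice, with functions $F,\tilde F$ and heights satisfying $\tilde m_k=m_k+\delta$, where $\delta>0$. Take third differences at the points $m_k-2\delta$, $m_k-\delta$, $m_k$, $m_k+\delta$. For $F$ the result is at least $\delta^2/N-N\delta^3$, and for $\tilde F$ it is at most $N\delta^3$. Hence
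\[
8\,\|F-\tilde F\|_\infty\ge\delta^2/N-2N\delta^3\ge\delta^2/(2N).
\]
So on these outcomes $(m_1,\dots,m_n)$ is a $\frac12$-H\"older function of $F_t$. When $F_t\in\mathcal A$, it therefore lies in a fixed subset of $\R^n$ of Hausdorff dimension at most $2\dim\mathcal A<n$, which is Lebesgue-null.

But $m_1,\dots,m_n$ are the minimum values of $X$ on some $n$ disjoint rational intervals. For each of the countably many choices of such intervals, these values have a joint density, by Theorem \ref{t:law} and Lemma \ref{l:Q}(3). Hence $\PP[F_t\in\mathcal A]=0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AE} J. Abramson and S. N. Evans. Lipschitz minorants of Brownian motion and L\'evy processes. \emph{Probab. Theory Related Fields} 158 (2014), 809--857.
\bibitem{CZ} Y. Chu and L. Zhang. Non-Markovianity of $2K-B$ and a degeneration. arXiv:2410.04051.
\bibitem{Den} I. V. Denisov. A random walk and a Wiener process near a maximum. \emph{Theory Probab. Appl.} 28 (1984), 821--824.
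\bibitem{Gro} P. Groeneboom. The concave majorant of Brownian motion. \emph{Ann. Probab.} 11 (1983), 1016--1027.
\bibitem{LP} G. Last and M. Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2018.
\bibitem{Leu} C. Leuridan. Selecting Brownian local maxima using slopes. arXiv:2612.02059.
\bibitem{MO} H. Matsumoto and Y. Ogura. Markov or non-Markov property of $cM-X$ processes. \emph{J. Math. Soc. Japan} 56 (2004), 519--540.
\bibitem{OP} M. Ouaki and J. Pitman. Markovian structure in the concave majorant of Brownian motion. \emph{Electron. J. Probab.} 27 (2022), 1--21. arXiv:2105.11042.
\bibitem{Pit75} J. W. Pitman. One-dimensional Brownian motion and the three-dimensional Bessel process. \emph{Adv. Appl. Probab.} 7 (1975), 511--526.
\bibitem{Pit83} J. W. Pitman. Remarks on the convex minorant of Brownian motion. In \emph{Seminar on Stochastic Processes, 1982}, 219--227. Birkh\"auser, 1983.
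\bibitem{Ver} W. Vervaat. A relation between Brownian bridge and Brownian excursion. \emph{Ann. Probab.} 7 (1979), 143--149.
\bibitem{Wil} D. Williams. Path decomposition and continuity of local time for one-dimensional diffusions, I. \emph{Proc. London Math. Soc.} 28 (1974), 738--768.
\end{thebibliography}
\end{document}
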